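\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\S{{\mathcal S}}
\def\bl{{\boldsymbol\lambda}}
\def\bD{{\mathbf D}}
\def\one{{\mathbf 1}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\title[Spanning subspace configurations]{The graded character of spanning subspace configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A spanning configuration of type $\alpha=(\alpha_1,\ldots,\alpha_r)$ is a sequence of subspaces $W_i\subseteq\C^k$ with $\dim W_i=\alpha_i$ and $W_1+\cdots+W_r=\C^k$. These sequences form a smooth variety $X_{\alpha,k}$, on which the permutations of subspaces of equal dimension act. We determine the graded character of the cohomology of $X_{\alpha,k}$ for all $\alpha$ and $k$, which solves a problem of Rhoades. The multiplicities are given, without signs, by a major index on tableaux whose entries are subsets. We also express the character through a Delta operator, and we give a basis of the cohomology made of products of Schubert classes.
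\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha=(\alpha_1,\ldots,\alpha_r)$ be a sequence of integers with $1\le\alpha_i\le k$, and assume that $n=\alpha_1+\cdots+\alpha_r\ge k$. Following \cite{R}, a {\sl spanning configuration} of type $\alpha$ is a point of
$$X_{\alpha,k}=\big\{(W_1,\ldots,W_r)\ :\ W_i\subseteq\C^k,\ \dim W_i=\alpha_i,\ W_1+\cdots+W_r=\C^k\big\}.$$
This is an open subset of a product of Grassmannians. For example, $X_{(2,2),3}$ consists of the ordered pairs of distinct planes in $\C^3$.

The cohomology of $X_{\alpha,k}$ lies in even degrees. We write $H_{\alpha,k}$ for the rational cohomology ring, graded by half the cohomological degree. If $m_d$ is the number of parts of $\alpha$ equal to $d$, the group
$$\Gamma_\alpha=\S_{m_1}\times\S_{m_2}\times\cdots\times\S_{m_k}$$
acts on $X_{\alpha,k}$ by permuting the subspaces. Its irreducible representations $V_\bl$ are indexed by the sequences $\bl=(\lambda^1,\ldots,\lambda^k)$ in which $\lambda^d$ is a partition of $m_d$. The {\sl graded character} of $H_{\alpha,k}$ is the collection of polynomials
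$$c_{\bl}(q)=\sum_{i\ge0}q^i\,\dim\operatorname{Hom}_{\Gamma_\alpha}\big(V_\bl,H^{2i}(X_{\alpha,k};\Q)\big).$$

The graded character is known when all the $W_i$ are lines. For $n=k$ the variety has the homotopy type of the flag manifold, and the formula of Lusztig and Stanley counts standard tableaux by major index. For $n\ge k$, Pawlowski and Rhoades \cite{PR} identified $H_{1^n,k}$ with the ring $R_{n,k}$ of Haglund, Rhoades and Shimozono \cite{HRS}. The character of this ring is computed in \cite{HRS}, and it is a specialization of the symmetric function in the Delta Conjecture \cite{GHRY,HRW}.

For arbitrary $\alpha$, Rhoades \cite{R} gave a presentation of $H_{\alpha,k}$ and found its structure as an ungraded module. He left open the problem of finding the graded character, already for $\alpha=(d,\ldots,d)$ with $d>1$. Pawlowski, Ramos and Rhoades \cite{PRR} proved representation stability for these spaces, but their result does not give the multiplicities.

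In this paper we solve the problem for all $\alpha$ and $k$. We show that
$$c_\bl(q)=q^{-\sum_i\binom{\alpha_i}2}\sum_T q^{\maj(T)}\qbin{n-1-\des(T)}{n-k},$$
where $T$ runs over the standard tableaux of shape $\bl$ whose entries are the blocks of a set partition of $\{1,\ldots,n\}$. For lines this is the formula of \cite{HRS}.

The proof compares the ideal of $H_{\alpha,k}$, whose generators are symmetric in subsets of the variables, with the ideal of $R_{n,k}$. We recall both ideals in Section~2 and compare them in Section~3, using a product of Vandermonde determinants. Section~4 describes the tableaux and their descents, following Loehr and Warrington \cite{LW}. The main theorem and its consequences are in Section~5. In Section~6 we construct a basis of $H_{\alpha,k}$.

\section{Some preliminary results}

We use the notation of \cite{Mac} for symmetric functions, and $f[g]$ denotes plethysm. We write $[n]=\{1,\ldots,n\}$. The Gaussian coefficient $\qbin ab$ is zero unless $0\le b\le a$.

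Cut the variables $x_1,\ldots,x_n$ into consecutive {\sl blocks} $B_1,\ldots,B_r$ of sizes $\alpha_1,\ldots,\alpha_r$. Let $\S_\alpha\subseteq\S_n$ be the Young subgroup that preserves each block, and put
$$P=\Q[x_1,\ldots,x_n],\qquad \Lambda_\alpha=P^{\S_\alpha},\qquad N_\alpha=\sum_{i=1}^r\binom{\alpha_i}2.$$
We embed $\Gamma_\alpha$ in $\S_n$ by letting it permute blocks of equal size while keeping the order inside each block. It then normalizes $\S_\alpha$ and acts on $\Lambda_\alpha$.

\begin{prop}[Rhoades \cite{R}]\label{pres}
We have $H_{\alpha,k}=\Lambda_\alpha/J_{\alpha,k}$, where $J_{\alpha,k}$ is generated by
\begin{itemize}
\item the polynomials $e_j(x_1,\ldots,x_n)$ for $j>n-k$, and
\item the polynomials $h_j(B_i)$ for $1\le i\le r$ and $j>k-\alpha_i$.
\end{itemize}
The variables of $B_i$ are the Chern roots of the dual of the tautological bundle $W_i$.
\end{prop}

Since $\Gamma_\alpha$ permutes the tautological bundles, this identification is equivariant. For $\alpha=1^n$ it gives
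$$R_{n,k}=P/I_{n,k},\qquad I_{n,k}=\big\langle x_1^k,\ldots,x_n^k,\ e_n,e_{n-1},\ldots,e_{n-k+1}\big\rangle .$$

\begin{prop}[Haglund, Rhoades and Shimozono {\cite[Section 6]{HRS}}]\label{lines}
The graded Frobenius characteristic of $R_{n,k}$ is
$$\Frob(R_{n,k};q)=\sum_T q^{\maj(T)}\qbin{n-1-\des(T)}{n-k}\,s_{\operatorname{shape}(T)},$$
the sum being over all standard Young tableaux with $n$ cells.
\end{prop}

We need this formula in a dual form. For $S\subseteq[n-1]$, the fundamental quasisymmetric function is
$$F_S=\sum_f z_{f(1)}z_{f(2)}\cdots z_{f(n)}.$$
Here $f$ runs over the weakly increasing maps from $[n]$ to the positive integers such that $f(i)<f(i+1)$ for all $i\in S$. We say that such an $f$ is {\sl compatible} with $S$. We write $\maj(S)$ for the sum of the elements of $S$.

\begin{lem}\label{dual}
If $g=\sum_S c_SF_S$ is a symmetric function of degree $n$, then
$$\big\langle\Frob(R_{n,k};q),\,g\big\rangle=\sum_S c_S\,q^{\maj(S)}\qbin{n-1-|S|}{n-k}.$$
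\end{lem}

\begin{proof}
The $F_S$ are linearly independent, so both sides are linear functions of $g$. For $g=s_\nu$ we have $g=\sum_TF_{\Des(T)}$, summed over the standard tableaux of shape $\nu$ \cite[Theorem 7.19.7]{St}. The identity is then Proposition~\ref{lines}.
\end{proof}

\section{Alternating polynomials}

For $a=(a_1,\ldots,a_n)\in\N^n$, let
$$A(a)=\sum_{\sigma\in\S_\alpha}\sgn(\sigma)\,\sigma\big(x_1^{a_1}\cdots x_n^{a_n}\big).$$
This is a product of $r$ determinants, one for each block. It vanishes when $a$ has two equal entries in the same block. We say that $a$ is {\sl strict} if it increases strictly along each block. The $A(a)$ with $a$ strict form a basis of the polynomials that alternate under $\S_\alpha$.

Let $\delta$ be the strict vector equal to $(0,1,\ldots,\alpha_i-1)$ on the block $B_i$. Then $\Delta_\alpha=A(\delta)$ is the product of the Vandermonde determinants of the blocks. It has degree $N_\alpha$ and is fixed by $\Gamma_\alpha$. We set
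$$s_a=A(a)/\Delta_\alpha .$$
If $a$ is strict, then $s_a=s_{\nu^1}(B_1)\cdots s_{\nu^r}(B_r)$, where $\nu^i$ is the restriction of $a-\delta$ to $B_i$, read backwards. These products form a basis of $\Lambda_\alpha$.

For an $\S_n$-module $M$, we denote by $M^-$ the subspace on which $\S_\alpha$ acts by the sign. It is a $\Gamma_\alpha$-module. Passing from a Levi subgroup to its torus by means of alternating elements is a classical device; see \cite{BM} for partial Springer resolutions and \cite{ES} for geometric quotients. In our setting it can be checked on the generators.

\begin{prop}\label{alt}
Multiplication by $\Delta_\alpha$ induces an isomorphism of $\Gamma_\alpha$-modules
$$H_{\alpha,k}\longrightarrow (R_{n,k})^-$$
that raises degrees by $N_\alpha$. Moreover, $s_a=0$ in $H_{\alpha,k}$ whenever $\max a\ge k$.
\end{prop}

\begin{proof}
Multiplication by $\Delta_\alpha$ is an equivariant bijection from $\Lambda_\alpha$ to $P^-$. In characteristic zero we have $(R_{n,k})^-=P^-/(I_{n,k})^-$. It is therefore enough to show that
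\begin{equation}\label{ideals}
\Delta_\alpha\,J_{\alpha,k}=(I_{n,k})^- .
\end{equation}

Consider first the symmetric polynomials in one block $B$ of size $d$. The ideal generated by the $h_j(B)$ with $j>k-d$ is spanned by the $s_\nu(B)$ with $\nu_1>k-d$. Indeed, by the Pieri rule every multiple of such an $h_j(B)$ is a combination of these Schur polynomials. Conversely, the first row of the Jacobi--Trudi determinant of such an $s_\nu(B)$ consists of generators of the ideal.

Now let $J'\subseteq\Lambda_\alpha$ be the ideal generated by the second family of Proposition~\ref{pres}. For a strict vector $a$, the largest entry on $B_i$ is $\nu^i_1+\alpha_i-1$. Hence $J'$ is spanned by the $s_a$ with $a$ strict and $\max a\ge k$. This proves the last assertion of the proposition.

The ideal $I'=\langle x_1^k,\ldots,x_n^k\rangle$ of $P$ is spanned by the monomials whose exponent $a$ has $\max a\ge k$. Thus $(I')^-$ is spanned by the corresponding $A(a)$, and $\Delta_\alpha J'=(I')^-$.

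Finally, $e_j(x_1,\ldots,x_n)$ is invariant under $\S_\alpha$, so $(e_jP)^-=e_jP^-=\Delta_\alpha\,e_j\Lambda_\alpha$. The alternating part of a sum of submodules is the sum of their alternating parts, and \eqref{ideals} follows.
\end{proof}

\begin{cor}\label{pleth}
For every $\bl$ we have
$$c_\bl(q)=q^{-N_\alpha}\Big\langle\Frob(R_{n,k};q),\ \prod_{d=1}^k s_{\lambda^d}[e_d]\Big\rangle .$$
\end{cor}

\begin{proof}
The group $G=\S_\alpha\rtimes\Gamma_\alpha$ is the product of the wreath products $\S_d\wr\S_{m_d}$. Let $\widetilde V_\bl$ be the $G$-module on which $\S_\alpha$ acts by the sign and $\Gamma_\alpha$ acts as on $V_\bl$. For any $\S_n$-module $M$,
$$\operatorname{Hom}_{\Gamma_\alpha}(V_\bl,M^-)=\operatorname{Hom}_G(\widetilde V_\bl,M)=\operatorname{Hom}_{\S_n}\big(\operatorname{Ind}_G^{\S_n}\widetilde V_\bl,\,M\big).$$
The induced module has Frobenius characteristic $\prod_d s_{\lambda^d}[e_d]$; see \cite[Chapter I, Appendix A]{Mac}. We take for $M$ each graded piece of $R_{n,k}$ and apply Proposition~\ref{alt}.
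\end{proof}

No combinatorial rule is known for the Schur expansion of $s_\lambda[e_d]$ in general. By Lemma~\ref{dual}, however, its expansion in the $F_S$ is all that we need.

\section{Tableaux of subsets}

The expansion in this section is a form of the theorem of Loehr and Warrington \cite{LW} on plethysms of Schur functions, and the idea of letting the reading order depend on the entries is theirs. We give the proof because we shall use the bijection itself.

A {\sl shape} is a sequence $\bD=(D^1,\ldots,D^k)$ of skew diagrams, drawn in English notation, in which $D^d$ has $m_d$ cells. We order the cells of each $D^d$ by reading the rows from bottom to top, each from left to right. This is the {\sl row order}.

A {\sl filling} $U$ of $\bD$ assigns to each cell $c$ of $D^d$ a set of $d$ positive integers
$$U(c)=\{u_1(c)<u_2(c)<\cdots<u_d(c)\}.$$
The pairs $(c,j)$ are the {\sl slots} of the shape, and $j$ is the {\sl level} of the slot. There are $n$ slots, and the {\sl letter} in the slot $(c,j)$ is $u_j(c)$. We compare sets of equal size lexicographically, as increasing sequences.

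A filling is {\sl semistandard} if, in each $D^d$, the sets increase weakly along rows and strictly down columns. It is {\sl standard} if, in addition, its sets form a partition of $[n]$. By the definition of plethysm,
\begin{equation}\label{ssyt}
\prod_{d=1}^ks_{D^d}[e_d]=\sum_{U\text{ semistandard}}\ \prod_{(c,j)}z_{u_j(c)} .
\end{equation}

Every filling $U$ determines a {\sl reading order} $<_U$ on the slots. We read $D^1$ first, then $D^2$, and so on. In $D^d$ we read the levels in the order $d,d-1,\ldots,1$. Inside level $j$, we sort the cells lexicographically by
$$\big(u_{j+1}(c),\ldots,u_d(c)\big),$$
and we break ties by the row order. In particular, level $d$ is read in the row order. The letters, listed in the reading order, form the {\sl reading word} of $U$.

For a standard filling $T$, we say that $i$ is a {\sl descent} if $i+1$ precedes $i$ in the reading word. We write $\Des(T)$ for the set of descents, $\des(T)$ for their number and $\maj(T)$ for their sum. When all sets are singletons these are the usual notions.

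For example, take two cells, each holding a set of size two. There are three standard fillings of a row and three of a column. In the table, the set on the left is in the left cell of the row or in the top cell of the column.
$$
\begin{array}{c|cc|cc}
\text{sets}&\text{word (row)}&\Des&\text{word (column)}&\Des\\ \hline
12\,|\,34&2413&\{1,3\}&4213&\{1,3\}\\
13\,|\,24&3412&\{2\}&4312&\{2,3\}\\
14\,|\,23&4321&\{1,2,3\}&3421&\{1,2\}
\end{array}
$$

The {\sl standardization} $\st(U)$ of a filling is obtained by numbering the slots from $1$ to $n$ in increasing order of their letters, with ties broken by $<_U$. It is again a filling, since the letters in a cell are distinct.

\begin{lem}\label{bij}
The map $(T,f)\mapsto f\circ T$ is a bijection from the pairs in which $T$ is standard and $f$ is compatible with $\Des(T)$ to the semistandard fillings of $\bD$. If $U=f\circ T$, then $T=\st(U)$, and the reading orders of $T$ and $U$ coincide.
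\end{lem}

\begin{proof}
Let $U$ be any filling and let $T=\st(U)$, with letters $t_j(c)$. By construction, the numbers $t_j(c)$ at level $j$ of $D^d$ sort the cells lexicographically by $(u_j(c),\ldots,u_d(c))$, with ties broken by the row order. This has two consequences.

First, for $j>1$ this order on the cells is the one in which $U$ reads level $j-1$. It is also the one in which $T$ reads level $j-1$, because the $t_j(c)$ are distinct. Both fillings read level $d$ in the row order, so $<_T$ and $<_U$ coincide. Write $U=f\circ T$ with $f$ weakly increasing. If $f(i)=f(i+1)$, then $i$ precedes $i+1$ in the reading word of $T$. Hence $f$ is compatible with $\Des(T)$.

Second, for $j=1$ we see that the sets $T(c)$ sort the cells by $U(c)$, with ties broken by the row order. In the row order a cell comes before the cell to its right and after the cell below it. Hence $U$ is semistandard if and only if $T$ is standard.

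It remains to start from a standard $T$ and a map $f$ compatible with $\Des(T)$, and to show that $U=f\circ T$ is a filling with $\st(U)=T$. Compatibility gives
\begin{equation}\label{ties}
i<i'\ \text{ and }\ f(i)=f(i')\quad\Longrightarrow\quad i\text{ precedes }i'\text{ in the reading word of }T.
\end{equation}
In a cell $c$ we have $t_j(c)<t_{j+1}(c)$, while level $j+1$ is read before level $j$. So \eqref{ties} gives $u_j(c)<u_{j+1}(c)$, and $U$ is a filling.

We now check, by downward induction on $j$, that $<_U$ and $<_T$ agree on level $j$ of $D^d$. This holds for $j=d$. Assume it for some $j>1$. By \eqref{ties}, the numbers $t_j(c)$ sort the cells by $u_j(c)$, with ties broken by $<_T$, hence by $<_U$. This is the lexicographic order on $(u_j(c),\ldots,u_d(c))$ with ties broken by the row order. So the two reading orders agree on level $j-1$.

Thus $<_U$ and $<_T$ coincide. Now \eqref{ties} says that $T$ numbers the slots by their letters in $U$, with ties broken by $<_U$. This means that $T=\st(U)$.
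\end{proof}

Together with \eqref{ssyt}, the lemma gives
\begin{equation}\label{fund}
\prod_{d=1}^ks_{D^d}[e_d]=\sum_{T\text{ standard of shape }\bD}F_{\Des(T)} .
\end{equation}

\section{The character of $H_{\alpha,k}$}

We record the graded character in the symmetric function
$$\Frob(H_{\alpha,k};q)=\sum_\bl c_\bl(q)\,s_{\lambda^1}(Z_1)\cdots s_{\lambda^k}(Z_k),$$
where $Z_1,\ldots,Z_k$ are independent sets of variables. For a shape $\bD$, let $c_\bD(q)$ be its scalar product with $s_{D^1}(Z_1)\cdots s_{D^k}(Z_k)$. When every $D^d$ is a partition, this is the multiplicity defined in the introduction.

We give two formulas for $c_\bD(q)$. For the second, we say that a semistandard filling $U$ is a {\sl $k$-cover} if the union of its sets is $[k]$. An integer $i\in[k-1]$ is an {\sl ascent} of $U$ if every letter $i$ precedes every letter $i+1$ in the reading word. We set
$$\wt(U)=\sum_{(c,j)}\big(k-u_j(c)\big)\ -\sum_{i\text{ ascent of }U}i\ -\ N_\alpha .$$

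\begin{thm}\label{main}
For all $\alpha$ and $k$, and for every shape $\bD$,
\begin{equation}\label{first}
c_\bD(q)=q^{-N_\alpha}\sum_{T}q^{\maj(T)}\qbin{n-1-\des(T)}{n-k}=\sum_Uq^{\wt(U)},
\end{equation}
where $T$ runs over the standard fillings of $\bD$ and $U$ runs over its $k$-covers.
\end{thm}

\begin{proof}
Plethysm is linear in its first argument, so Corollary~\ref{pleth} extends to skew shapes:
$$c_\bD(q)=q^{-N_\alpha}\Big\langle\Frob(R_{n,k};q),\ \prod_d s_{D^d}[e_d]\Big\rangle .$$
The first equality now follows from \eqref{fund} and Lemma~\ref{dual}.

For the second equality, fix a standard filling $T$. By Lemma~\ref{bij}, the $k$-covers $U$ with $\st(U)=T$ correspond to the maps $f$ from $[n]$ onto $[k]$ that are compatible with $\Des(T)$. Such a map is determined by the set
$$E=\{b_1<\cdots<b_{k-1}\},\qquad \Des(T)\subseteq E\subseteq[n-1],$$
where $b_i$ is the number of letters of $U$ that are at most $i$.

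The set $[n-1]\setminus\Des(T)$ has $n-1-\des(T)$ elements, and $n-k$ of them lie outside $E$. The Gaussian coefficient in \eqref{first} therefore counts the sets $E$ by the number of pairs $p<p'$ in $[n-1]$ with $p\notin E$ and $p'\in E\setminus\Des(T)$. For $p'=b_i$ there are $b_i-i$ choices of $p$. Hence $E$ contributes the exponent
$$\maj(T)+\sum_{b_i\notin\Des(T)}(b_i-i)-N_\alpha=\sum_{i=1}^{k-1}b_i-\sum_{b_i\notin\Des(T)}i-N_\alpha .$$

A letter $u$ is counted by exactly $k-u$ of the $b_i$, so $\sum_ib_i=\sum_{(c,j)}(k-u_j(c))$. The number $b_i$ of $T$ sits in the slot of the last letter $i$ in the reading word of $U$, and $b_i+1$ sits in the slot of the first letter $i+1$. The two reading orders coincide. So $b_i\notin\Des(T)$ exactly when $i$ is an ascent of $U$, and the exponent is $\wt(U)$.
\end{proof}

For example, the table of Section~4 gives
\begin{align*}
\Frob(H_{(2,2),3};q)&=(1+q+q^2)\,s_2+(q+q^2+q^3)\,s_{11},\\
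\Frob(H_{(2,2),4};q)&=(1+q^2+q^4)\,s_2+(q+q^2+q^3)\,s_{11}.
\end{align*}
The first line is the character of the space of two distinct points in a projective plane. The second is that of the Grassmannian of planes in $\C^4$, on which $\S_2$ acts by taking orthogonal complements.

\begin{rem}\rm
If each $D^d$ is a union of rows with no column in common, then $c_\bD(q)$ is a coefficient in the monomial expansion of $\Frob(H_{\alpha,k};q)$. If all these rows have length one, then $c_\bD(q)$ is the Poincar\'e polynomial of $X_{\alpha,k}$. In that case the $k$-covers are all the sequences $(U_1,\ldots,U_r)$ with $|U_i|=\alpha_i$ and $U_1\cup\cdots\cup U_r=[k]$. At $q=1$ we recover the permutation representation on these sequences found in \cite{R}.
\end{rem}

\begin{rem}\rm
For lines, the character is a positive combination of modified Hall--Littlewood polynomials \cite{HRS}. This fails for subspaces of higher dimension. In degree two these polynomials are $s_2$ and $s_2+qs_{11}$, and
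$$\Frob(H_{(2,2),4};q)=(1+q+q^2)(s_2+qs_{11})+(q^4-q)\,s_2 .$$
\end{rem}

There is also a closed formula, which is convenient for computation.

\begin{cor}
We have
$$\Frob(H_{\alpha,k};q)=\sum_{j=0}^k(-1)^{k-j}\,q^{(k-j)(n-j)-\binom{k-j}2}\qbin kj\ \prod_{d=1}^kh_{m_d}\Big[Z_d\,\qbin jd\Big].$$
\end{cor}

\begin{proof}
For a standard Young tableau $T$ with $n$ cells, the $q$-Vandermonde identity gives
$$\qbin{n+k-1-\des(T)}{n}=\sum_{j}q^{(k-j)(n-j)}\qbin kj\qbin{n-1-\des(T)}{n-j}.$$
Multiply by $q^{\maj(T)}$ and sum over the tableaux of shape $\nu$. The left side becomes $s_\nu(1,q,\ldots,q^{k-1})$ by \cite[Proposition 7.19.12]{St}. By Proposition~\ref{lines} and linearity, every symmetric function $g$ of degree $n$ satisfies
$$g(1,q,\ldots,q^{k-1})=\sum_{j=1}^kq^{(k-j)(n-j)}\qbin kj\big\langle\Frob(R_{n,j};q),g\big\rangle .$$
After division by $q^{nk}$ this is a binomial transform in the base $q^{-1}$. Its inverse is
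$$\big\langle\Frob(R_{n,k};q),g\big\rangle=\sum_{j=0}^k(-1)^{k-j}q^{(k-j)(n-j)-\binom{k-j}2}\qbin kj\,g(1,q,\ldots,q^{j-1}).$$
Take $g=\prod_ds_{\lambda^d}[e_d]$. Since $e_d(1,q,\ldots,q^{j-1})=q^{\binom d2}\qbin jd$, we have
$$g(1,q,\ldots,q^{j-1})=q^{N_\alpha}\prod_ds_{\lambda^d}\Big[\qbin jd\Big].$$
The result follows from Corollary~\ref{pleth} and the Cauchy identity.
\end{proof}

We now turn to the Delta operator $\Delta'_{e_{k-1}}$ of \cite{HRW}. The symmetric function $\Delta'_{e_{k-1}}e_n$ is symmetric in $q$ and $t$. By \cite{GHRY,HRS},
\begin{equation}\label{delta}
\omega\Delta'_{e_{k-1}}e_n\big|_{t=0}=q^{M}\Frob(R_{n,k};q^{-1}),\qquad M=\binom k2+(k-1)(n-k).
\end{equation}
Define
$$\mathcal D_{\alpha,k}(q,t)=\sum_\bl\Big\langle\omega\Delta'_{e_{k-1}}e_n,\ \prod_ds_{\lambda^d}[e_d]\Big\rangle\,s_{\lambda^1}(Z_1)\cdots s_{\lambda^k}(Z_k).$$

\begin{cor}
The function $\mathcal D_{\alpha,k}(q,t)$ is Schur positive and symmetric in $q$ and $t$, and
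$$\mathcal D_{\alpha,k}(q,0)=q^{M-N_\alpha}\Frob(H_{\alpha,k};q^{-1}).$$
\end{cor}

\begin{proof}
The specialization follows from \eqref{delta} and Corollary~\ref{pleth}, and the symmetry is inherited from $\Delta'_{e_{k-1}}e_n$. By the rise version of the Delta Conjecture \cite{HRW}, proved in \cite{DM}, the function $\Delta'_{e_{k-1}}e_n$ is a positive combination of LLT polynomials. It is therefore Schur positive \cite{GH}. Products of plethysms of Schur functions are Schur positive as well, so every scalar product in the definition lies in $\N[q,t]$.
\end{proof}

\section{A basis of $H_{\alpha,k}$}

When $\max a<k$ and $a$ is strict, $s_a$ is the restriction to $X_{\alpha,k}$ of a product of Schubert classes of the $r$ Grassmannians. We now select a basis among these classes. The reduction below adapts to alternating polynomials the straightening of descent monomials of \cite{ABR,GS}, which was used for $R_{n,k}$ in \cite{HRS}.

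For $a\in\N^n$, let $w=w(a)$ be the permutation such that $a_{w_1}\ge a_{w_2}\ge\cdots\ge a_{w_n}$, with equal entries listed by increasing index. Let $\Des(w)=\{j:w_j>w_{j+1}\}$. With the convention $a_{w_{n+1}}=0$, put
$$g_j(a)=\begin{cases}a_{w_j}-a_{w_{j+1}}-1&\text{if }j\in\Des(w),\\ a_{w_j}-a_{w_{j+1}}&\text{otherwise,}\end{cases}\qquad 1\le j\le n.$$
The map $a\mapsto(w,g)$ is a bijection from $\N^n$ to $\S_n\times\N^n$, and
\begin{equation}\label{wg}
\max a=\des(w)+\sum_jg_j,\qquad\quad \sum_ia_i=\maj(w)+\sum_jj\,g_j .
\end{equation}
The vector $a$ is strict if and only if the indices of each block appear in decreasing order in $w$. Let $\mathcal W_\alpha$ be the set of these permutations. We say that $a$ is {\sl reduced} if it is strict, $\max a<k$, and $g_j(a)=0$ for all $j>n-k$.

\begin{thm}\label{basis}
The classes $s_a$ with $a$ reduced form a basis of $H_{\alpha,k}$.
\end{thm}

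We first show that these classes span, and then we count them.

\begin{lem}\label{span}
In $H_{\alpha,k}$, every $s_a$ with $a$ strict is a linear combination of classes $s_{a'}$ with $a'$ reduced.
\end{lem}

\begin{proof}
Let $a^+$ be the decreasing rearrangement of $a$. On vectors with the same sum, write $a'\prec a$ if $(a')^+$ is strictly smaller than $a^+$ in dominance order, or if $(a')^+=a^+$ and $a'$ is lexicographically smaller than $a$. We use induction on this partial order.

Suppose that $a$ is strict and not reduced. If $\max a\ge k$, then $s_a=0$ by Proposition~\ref{alt}. Otherwise $g_j(a)>0$ for some $j>n-k$. Let $w=w(a)$ and $S_0=\{w_1,\ldots,w_j\}$, and put $b=a-\one_{S_0}$, where $\one_S$ is the indicator vector of $S$. The vector $b$ corresponds to the same permutation $w$, with $g_j$ lowered by one. In particular $b\in\N^n$ and $b$ is strict.

Since $e_j=e_j(x_1,\ldots,x_n)$ is symmetric, we have $e_jA(b)=\sum_{|S|=j}A(b+\one_S)$. Since $e_j\in J_{\alpha,k}$, this gives the relation
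\begin{equation}\label{rel}
\sum_{|S|=j}s_{b+\one_S}=0\qquad\text{in }H_{\alpha,k}.
\end{equation}
Each vector $b+\one_S$ increases weakly along the blocks. So either it is strict or its term vanishes. The term for $S=S_0$ is $s_a$, and it remains to show that $b+\one_S\prec a$ for $S\ne S_0$.

The sum of the $p$ largest entries of $b+\one_S$ exceeds the corresponding sum for $b$ by at most $\min(p,j)$. For $a$ this bound is attained for every $p$. Hence $(b+\one_S)^+\le a^+$ in dominance order. If equality holds, the case $p=j$ shows that $S$ indexes $j$ largest entries of $b$. Then $S$ and $S_0$ differ only at indices $i$ with $b_i=b_{w_j}$, and among these $S_0$ contains the smallest ones. Thus $b+\one_S$ is lexicographically smaller than $a$.

So \eqref{rel} expresses $s_a$ through classes to which the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
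The $s_a$ with $a$ strict span $\Lambda_\alpha$. By Lemma~\ref{span}, the reduced ones span $H_{\alpha,k}$.

By \eqref{wg}, a reduced vector amounts to a permutation $w\in\mathcal W_\alpha$ together with integers $g_1,\ldots,g_{n-k}\ge0$ whose sum is at most $k-1-\des(w)$. These integers are the part multiplicities of a partition contained in a rectangle with sides $n-k$ and $k-1-\des(w)$. Hence
\begin{equation}\label{count}
\sum_{a\text{ reduced}}q^{\deg s_a}=q^{-N_\alpha}\sum_{w\in\mathcal W_\alpha}q^{\maj(w)}\qbin{n-1-\des(w)}{n-k}.
\end{equation}

Now let $\bD$ consist of $r$ cells, no two of which share a row or a column. Then $c_\bD(q)$ is the Hilbert series of $H_{\alpha,k}$, and $\prod_ds_{D^d}[e_d]=e_{\alpha_1}\cdots e_{\alpha_r}$. The elements of $\mathcal W_\alpha$ are the shuffles of $r$ decreasing words of lengths $\alpha_1,\ldots,\alpha_r$. The shuffle rule for fundamental quasisymmetric functions therefore gives
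$$e_{\alpha_1}\cdots e_{\alpha_r}=\sum_{w\in\mathcal W_\alpha}F_{\Des(w)} .$$
Comparing this with \eqref{fund}, we see that the permutations in $\mathcal W_\alpha$ and the standard fillings of $\bD$ have the same distribution of descent sets. By Theorem~\ref{main}, the right side of \eqref{count} is then the Hilbert series of $H_{\alpha,k}$. The spanning set has the right size in each degree, so it is a basis.
\end{proof}

\end{document}
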